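\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Exact distributions in weighted networks grown by bipartite duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve Ramezanpour's model of bipartite networks, in which the two
types of nodes are duplicated with probabilities $\lambda$ and
$1-\lambda$. Its exponents had been obtained only for the extreme
values of $\lambda$, in a mean field approximation. For every
$0<\lambda<1$ we prove that the distributions of the weights, the
degrees and the weighted degrees of the nodes converge almost surely.
Their exponents are $2$, $\min\{2,1/(1-\lambda)\}$ and $1+\lambda$.
The weights of the edges have two transitions. The number of edges of
a given weight is of order $t\ln t$, with a power law of exponent
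$3-1/\lambda$, exactly when $\lambda>1/3$. The weight of a typical
edge has a Yule--Simon law for $\lambda>1/2$, an explicit law on a
logarithmic scale at $\lambda=1/2$, and a sample dependent law on the
scale $t^\lambda$ for $\lambda<1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Broad distributions are common in real networks \cite{ab}, and they
appear in the strengths of the connections as well as in their number
\cite{bbpv}. Many weighted networks are one mode pictures of bipartite
ones \cite{nsw}. Two protein complexes, for instance, are joined by an
edge whose weight counts their shared proteins. A growth rule for the
bipartite network then fixes four distributions at once: those of the
weights, degrees and weighted degrees of the nodes, and that of the
weights of the edges.

Ramezanpour \cite{r} proposed duplication as such a rule. A node of
type I is copied with probability $\lambda$, and a node of type II
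otherwise. By a continuum approximation for averages he found the
exponent $2$ for all four distributions at $\lambda=1$, and no power
laws at $\lambda=0$. He also computed the mean growth of single nodes
and of the number of edges for general $\lambda$. For intermediate
values the distributions themselves were only simulated, and their
exponents were reported to be at most $2$.

Several related models have been studied since. At $\lambda=1$ the one
mode picture, without its weights, is the copying network solved by
Krapivsky and Redner \cite{kr}. The bipartite network is then a random
recursive hypergraph \cite{v,k}. Other hypergraph models in which only
the hyperedges are copied have been treated by rate equations
\cite{rg,hcm}, including the sizes of intersections \cite{hcm}.
Lattanzi and Sivakumar \cite{ls} let both types of nodes copy a bounded
number of links, and proved heavy tails and densification. For graphs
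with one type of nodes, Lambiotte {\it et al.} \cite{lkbr} found a
densification transition with loss of self-averaging. Rigorous results
on their degrees are in Refs.~\cite{hp,j,dmmt}. To our knowledge the
distributions of the model of Ref.~\cite{r} have not been determined
for any $0<\lambda<1$.

In this paper we determine them, with proofs. The exponents are
\begin{center}
\begin{tabular}{l|ccc}
 & \ $0<\lambda<1/2$\ & $\lambda=1/2$ & \ $1/2<\lambda<1$\\ \hline
weight of a node & $2$ & $2$ & $2$\\
degree & $1/(1-\lambda)$ & $2$, with a logarithm & $2$\\
weighted degree & $1+\lambda$ & $3/2$ & $1+\lambda$\\
edges of fixed weight\ & \ $3-1/\lambda$ if $\lambda>1/3$\ & $1$ & $3-1/\lambda$
\end{tabular}
\end{center}
The precise statements are Theorems 1 and 2. In the third row, exponent
$1+\lambda$ means that the cumulative distribution decays as
$z^{-\lambda}$.

Our starting point is a description of the whole network by a random
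recursive tree with two colors. Some of the tools are borrowed. The
view of a tree from a typical vertex is due to Aldous \cite{al} (see
also \cite{hj}), and Dey {\it et al.} \cite{dmmt} used it for
duplication graphs. Auxiliary birth processes for the degree appear in
Refs.~\cite{hp,j,dmmt}, and families of copied edges in
Refs.~\cite{j,dd2}.

Section \ref{s2} defines the model and its tree. Section \ref{s3}
treats the three distributions attached to the nodes, and
Sec.~\ref{s4} the weights of the edges. We conclude in Sec.~\ref{s5}.

\section{The model definition}\label{s2}

Put $\mu=1-\lambda$. At time $t$ there are nodes $a_1,\ldots,a_t$ of
type I and $A_1,\ldots,A_t$ of type II. Initially $a_1$ is linked to
$A_1$. To go from $t$ to $t+1$ we draw $u$ uniformly from
$\{1,\ldots,t\}$, and then:\\
i) with probability $\lambda$, the new node $a_{t+1}$ receives all the
links of $a_u$;\\
ii) otherwise the new node $A_{t+1}$ receives all the links of $A_u$;\\
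iii) in both cases $a_{t+1}$ is linked to $A_{t+1}$.

The weight $m$ of a node is its number of links. In the one mode
picture two nodes $A\ne A'$ of type II are joined by an edge if they
have a common neighbor. The weight $w_{AA'}$ of the edge is the number
of common neighbors. The degree $k_A$ counts the edges at $A$, and the
weighted degree is
\begin{equation}
Z_A=\sum_{A'\ne A}w_{AA'}=\sum_{a\ \text{linked to}\ A}(m_a-1).
\end{equation}
Results for type I follow by exchanging $\lambda$ and $\mu$. The total
number of links $\Omega(t)$ has conditional mean increment
$1+\Omega(t)/t$. Hence $\E\Omega(t)=tH_t$, where
$H_t=\sum_{\ell\le t}1/\ell$.

Now make the vertex $t+1$ a child of $u$. Color this connection red in
case i) and blue in case ii). We obtain a random recursive tree $\T_t$
with independent colors. Let $R_c$ be the set of vertices reached from
$c$ by descending along red connections, including $c$ itself. Define
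$B_c$ in the same way with blue.

\medskip\noindent{\bf Lemma 1.} {\it
(a) The nodes $a_i$ and $A_j$ are linked if and only if $i\in R_c$ and
$j\in B_c$ for some $c$. This $c$ is the last common ancestor of $i$
and $j$.

(b) Let $j\ne j'$ have last common ancestor $c$. Then $A_j$ and
$A_{j'}$ are joined in exactly two cases. Either $j,j'\in B_c$ (an
inner edge), or, up to exchanging $j$ and $j'$, we have $j\in B_c$ and
$j'\in B_r$ with $r\in R_c\setminus\{c\}$ (a cross edge). A cross edge
has weight $|R_r|$.}

\medskip\noindent{\it Proof.}
(a) The case $i=j$ is rule iii). If $i>j$, the link is present exactly
when $i$ is a red child of a vertex $u$ with $a_u$ linked to $A_j$. The
stated condition obeys the same recursion, because $c\le j<i$. The case
$j>i$ is symmetric, so induction on $\max\{i,j\}$ applies. The paths
from $c$ to $i$ and to $j$ have different colors, and therefore share
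only $c$.

(b) By (a), $a_i$ is a common neighbor when $i\in R_{c_1}\cap R_{c_2}$,
$j\in B_{c_1}$ and $j'\in B_{c_2}$ for some $c_1,c_2$. If $c_1=c_2$,
the path from $j$ to $j'$ is blue, which is the first case. Otherwise
one of the two, say $c_2$, is a red descendant of the other. The path
from $j$ to $j'$ then climbs in blue to $c_1$, descends in red to
$c_2$, and descends in blue. It determines $c_1=c$ and $c_2=r$, so the
common neighbors are the $a_i$ with $i\in R_r$. Conversely, $a_c$ is a
common neighbor in the first case and $a_r$ in the second.
\hfill$\square$

\medskip
We shall use two groups of standard facts.

(F1) \cite{an} A Yule process $Y_p(s)$ increases by one at rate $pY_p$.
If it starts from $x>0$, then $e^{-ps}Y_p(s)$ converges almost surely
to a Gamma variable of shape $x$. If $x=1$, then $Y_p(s)$ is geometric
with parameter $e^{-ps}$. Let every vertex bear red children at rate
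$\lambda$ and blue children at rate $\mu$. The successive states of
this Yule tree are $\T_1,\T_2,\ldots$, and they are independent of the
jump times.

(F2) \cite{al,hj} For $n<t$, the mean number of vertices of $\T_t$
whose subtree has size $n$ is $t/[n(n+1)]$. Given its size, such a
subtree is distributed as $\T_n$. Cutting the connection between $1$
and $2$ splits $\T_t$ into two trees. The size of each is uniform on
$\{1,\ldots,t-1\}$, and given the sizes they are independent colored
random recursive trees.

Below, $x\simeq y$ means $x/y\to1$, and $\|X\|_q=(\E|X|^q)^{1/q}$. The
letter $C$ denotes a finite constant which may depend on $\lambda$.

\section{Analytic study of the model}\label{s3}

\noindent{\bf Theorem 1.} {\it
Let $0<\lambda<1$. Almost surely, the empirical distribution of
$(m_A,k_A,Z_A)$ over the nodes of type II converges in total variation
to a deterministic probability law. Under this law
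\begin{equation}\label{weight}
\Prob(m=n)=\frac{\lambda}{(1+\lambda n)(1-\lambda+\lambda n)},\qquad n\ge1 .
\end{equation}
As $n\to\infty$,
\begin{equation}\label{degree}
\Prob(k=n)\simeq
\begin{cases}
\dfrac{1}{(1-\lambda)(2\lambda-1)}\,n^{-2}, & \lambda>1/2,\\[2mm]
4\,n^{-2}\ln n, & \lambda=1/2,\\[1mm]
C_k\,n^{-1/(1-\lambda)}, & \lambda<1/2,
\end{cases}
\end{equation}
and as $z\to\infty$,
\begin{equation}\label{strength}
\Prob(Z>z)\simeq C_Z\,z^{-\lambda}.
\end{equation}
The constants $C_k,C_Z\in(0,\infty)$ are given in Eqs.~(\ref{Ck}) and
(\ref{CZ}).}

\medskip
We first construct the limit law and then take the three quantities in
turn.

\subsection{The neighborhood of a typical node}

Let $S$ be a colored rooted tree with $n$ vertices, and let $X_t(S)$
count the vertices of $\T_t$ whose subtree is isomorphic to $S$. By
(F2), for $t>n$,
\begin{equation}
\E X_t(S)/t=\rho(S):=\Prob(\T_n\cong S)/[n(n+1)].
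\end{equation}
Changing the parent and the color chosen at one step affects only the
subtrees along two ancestral lines. Each line carries at most one
subtree of size $n$, so $X_t(S)$ changes by at most $2$. The bounded
differences inequality \cite{md} gives
$\Prob(|X_t-\E X_t|>\epsilon t)\le2e^{-\epsilon^2t/2}$. Thus
$X_t(S)/t\to\rho(S)$ almost surely, for all $S$. By (F1), $\rho$ is the
law of the Yule tree at an independent exponential time of rate $1$.

Starting from a vertex $j$, climb along blue connections as far as
possible, and call the vertex reached $r$. Continue along red
connections as far as possible, and then take one more step. Call the
last vertex $g(j)$; it is undefined if the root is reached too early.
By Lemma 1(a), the triple $(m,k,Z)$ of $A_j$ can be read from the
subtree of $g(j)$. Let $n_S(x)$ count the vertices $j$ of $S$ which
have triple $x$ and for which $g(j)$ is the root of $S$. By Fatou's
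lemma, the fraction of nodes with triple $x$ almost surely has lower
limit at least
\begin{equation}\label{Pi}
\Pi(x)=\sum_S\rho(S)\,n_S(x).
\end{equation}

We evaluate $\Pi$ by the Mecke formula for Poisson processes \cite{lp}.
In the present setting it reads as follows. A sum over the vertices at
depth $h$ in a Yule tree of age $s$ has the same mean as an integral
over an added line of descent, with birth times $0<s_1<\cdots<s_h<s$.
Each birth carries a factor $\lambda$ or $\mu$ according to its color,
and all vertices reproduce as usual besides. Under the measure
$e^{-s}ds\,ds_1\cdots ds_h$, the $h+1$ time gaps are independent
exponential variables of rate $1$. Seen backwards from the present, the
births on the line therefore form a Poisson process of rate $1$ with
independent colors.

The color sequences which define $g(j)$ are mutually exclusive, and
they have total probability one since $0<\lambda<1$. Hence $\Pi$ is a
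probability law, namely that of the triple at the tip of the line. A
sequence of probability laws whose lower limit dominates a probability
law converges to it in total variation. This proves the first assertion
of the theorem.

The age $T$ of $r$ is the time back to the first red birth on the line,
so it is exponential of rate $\lambda$. After the birth of $r$, blue
births occur on the line at rate $\mu$. At its birth $a_r$ is linked to
$A_r$ and to $M$ other nodes, where $M$ is the weight of the node just
copied. The variable $M$ depends only on the earlier part of the
construction, and is independent of $T$. It arises in the same way as
$m$, with the colors exchanged.

We have reached the following description. Tag the node $A=A_r$, which
starts with $(m,k,Z)=(1,M,M)$. Duplicate every node of type I at rate
$\lambda$ and every node of type II at rate $\mu$. In addition, at rate
$\mu$, duplicate $A$ and pass the tag to the copy. Then $\Pi$ is the
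law of the triple of the tagged node at time $T$. With $w_{AA}:=m$, the
only events which change the triple are
\begin{equation}\label{events}
\begin{array}{l|c|ccc}
\text{event} & \text{rate} & \Delta m & \Delta k & \Delta Z\\ \hline
\text{a given neighbor $a$ of $A$ is copied} & \lambda & 1 & 1 & m_a\\
\text{a given $A'$ with $w_{AA'}>0$ is copied} & \mu & 0 & 1 & w_{AA'}\\
\text{the tag moves} & \mu & 1 & 1 & m
\end{array}
\end{equation}
The second line includes $A'=A$.

\subsection{Weights of the nodes}

By (\ref{events}), $m$ increases at rate $\lambda m+\mu$, and it is
stopped at rate $\lambda$. Therefore
\begin{equation}\label{tails}
\Prob(m>n)=\prod_{i=1}^n\frac{1+\lambda(i-1)}{1+\lambda i}
=\frac1{1+\lambda n},\qquad \Prob(M>n)=\frac1{1+\mu n}.
\end{equation}
This gives Eq.~(\ref{weight}). Note that the weight of a fixed node
grows as $t^\lambda$, which would suggest the exponent $1+1/\lambda$.
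The true exponent is $2$ because copies inherit the weights of old
nodes.

\subsection{Degrees}

Put $K=k+1$, with initial value $K_0=M+1$. The pair $(m,K)$ is a Markov
chain. Both entries increase at rate $\lambda m+\mu$, and $K$ alone
increases at rate $\mu K$. Its law $\pi(m,n)$ at time $T$ satisfies
\begin{equation}\label{master}
\begin{split}
(1+\lambda m+\mu n)\,\pi(m,n)={}&[\lambda(m-1)+\mu]\,\pi(m-1,n-1)\\
&+\mu(n-1)\,\pi(m,n-1)+\lambda\,\Prob(K_0=n)\,\delta_{m,1},
\end{split}
\end{equation}
with $\pi(0,n)=0$. Write $F_n=\Prob(K>n)$ and
$U_n=\sum_m(\lambda m+\mu)\pi(m,n)$. Summing over all $m$ and over the
values of $K$ up to $n\ge1$, we get
\begin{equation}\label{flux}
\mu n\,(F_{n-1}-F_n)=\lambda F_n-g_n,\qquad
g_n=\frac{\lambda}{1+\mu(n-1)}+U_n .
\end{equation}

This equation is not closed, but $U_n$ can be expressed through an urn.
Set
\[
q(m,n)=\lambda^{-1}(\lambda m+\mu)(1+\lambda m+\mu n)\,\pi(m,n).
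\]
Since $\lambda m+\mu=1+\lambda(m-1)$, Eq.~(\ref{master}) becomes
\begin{equation}
\begin{split}
q(m,n)={}&\frac{1+\lambda(m-1)}{1+\lambda(m-1)+\mu(n-1)}\,q(m-1,n-1)\\
&+\frac{\mu(n-1)}{1+\lambda m+\mu(n-1)}\,q(m,n-1)+\Prob(K_0=n)\,\delta_{m,1}.
\end{split}
\end{equation}
Consider a chain $(\hat m,\hat K)$ started from $(1,K_0)$, in which
both entries increase at rate $1+\lambda\hat m$ and $\hat K$ alone
increases at rate $\mu\hat K$. Let $\hat m_n$ be the value of $\hat m$
when $\hat K=n$. The last equation says that
$q(m,n)=\Prob(\hat m_n=m,\,K_0\le n)$. Thus
\begin{equation}\label{Un}
nU_n=\lambda\,\E\left[\frac{n}{1+\lambda\hat m_n+\mu n}\,;\,K_0\le n\right].
\end{equation}

By (F1), $\hat m(s)\simeq\xi e^{\lambda s}$ with $\xi>0$. Put
$J(s)=\int_0^s\hat K$. Up to a constant, $\hat K-\hat m$ is a unit
Poisson process evaluated at $\mu J(s)$, so $\hat K-\hat m\simeq\mu J$
almost surely. For $y=e^{-\lambda s}J$ this gives
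\begin{equation}
\frac{dy}{ds}=[1+o(1)](\xi+\mu y)-\lambda y,\qquad
\frac{\hat m}{\hat K}\simeq\frac{\xi}{\xi+\mu y}.
\end{equation}
If $\lambda>\mu$, comparison with linear equations shows that
$y\to\xi/(\lambda-\mu)$. If $\lambda\le\mu$, then for every
$\epsilon>0$ we eventually have
$dy/ds\ge(1-\epsilon)\xi-\epsilon\lambda y$, so $y\to\infty$. In both
cases $\lambda\hat m_n/n+\mu\to\max\{\lambda,\mu\}$. Bounded
convergence in Eq.~(\ref{Un}) yields
\begin{equation}\label{gn}
ng_n\to\frac\lambda\mu+\frac{\lambda}{\max\{\lambda,\mu\}} .
\end{equation}

Now let $\theta=\lambda/\mu$ and
$\Phi_n=\prod_{i=1}^n(1+\theta/i)\simeq n^\theta/\Gamma(1+\theta)$.
The solution of Eq.~(\ref{flux}) with $F_0=1$ is
\begin{equation}
F_n=\frac1{\Phi_n}\left[1+\sum_{i=1}^n\frac{\Phi_{i-1}\,g_i}{\mu i}\right].
\end{equation}
The terms of the sum are of order $i^{\theta-2}$. For $\lambda\ge1/2$
the limit in (\ref{gn}) is $1/\mu$. We obtain
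$F_n\simeq1/[\mu(\lambda-\mu)n]$ for $\lambda>1/2$, and
$F_n\simeq4n^{-1}\ln n$ for $\lambda=1/2$. For $\lambda<1/2$ the sum
converges, and $F_n$ decays as $n^{-\theta}$. Finally, Eq.~(\ref{flux})
gives $\Prob(K=n)=(\lambda F_n-g_n)/(\mu n)$. Inserting the three
estimates proves Eq.~(\ref{degree}), with
\begin{equation}\label{Ck}
C_k=\theta\,\Gamma(1+\theta)\left[1+\sum_{i=1}^\infty\frac{\Phi_{i-1}\,g_i}{\mu i}\right].
\end{equation}
Every $g_i$ follows from finitely many steps of Eq.~(\ref{master}).

\subsection{Weighted degrees}

In (\ref{events}), the sum of $m_a$ over the neighbors of $A$ equals
$Z+m$. So does the sum of $w_{AA'}$ over all $A'$, including $A$. The
drift of $Z(s)$ is therefore
\begin{equation}
\lambda(Z+m)+\mu(Z+m)+\mu m=Z+(1+\mu)m .
\end{equation}
Given $M$, all means are finite, because $Z\le K^2$ and $K$ increases
at rate at most $K+1$. Also $\E m(s)\le e^{\lambda s}/\lambda$. Hence,
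given $M$, the process $e^{-s}Z(s)$ is a nonnegative submartingale with
mean at most $M+2/(\lambda\mu)$. It converges almost surely to a finite
limit $W$.

Let $W^*$ be its supremum. Doob's inequality gives
$\Prob(W^*>y\,|\,M)\le[M+2/(\lambda\mu)]/y$. Integrating,
\begin{equation}
\E(W^*)^\lambda\le\mu^{-1}\,\E[M+2/(\lambda\mu)]^\lambda<\infty,
\end{equation}
where we used Eq.~(\ref{tails}) and $\lambda<1$.

The limit $W$ is positive. Indeed, $a_r$ and its copies form a Yule
process $Y_\lambda$, and all of them are linked to the tagged node. One
of the $M$ other initial neighbors of $a_r$, with its copies, forms a
Yule process $Y_\mu$. These two groups are completely linked to each
other. Thus $Z\ge Y_\lambda Y_\mu$, and $W>0$ by (F1).

Let $s_z$ be the first time at which $Z(s)>z$. Since $Z$ is
nondecreasing and independent of $T$,
\begin{equation}
z^\lambda\,\Prob(Z(T)>z)=\E\,(ze^{-s_z})^\lambda .
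\end{equation}
We have $Z(s_z-)\le z<Z(s_z)$ for large $z$, and $s_z\to\infty$. Hence
$ze^{-s_z}\to W$. Also $ze^{-s_z}\le W^*$ for all $z$. Dominated
convergence proves Eq.~(\ref{strength}), with
\begin{equation}\label{CZ}
C_Z=\E W^\lambda .
\end{equation}
This completes the proof of Theorem 1.

\section{Role of $\lambda$ in the weights of the edges}\label{s4}

Let $N_w(t)$ be the number of edges of weight $w$, and let
$N(t)=\sum_{w\ge1}N_w(t)$. For $\lambda>1/3$ put
\begin{equation}
\gamma=3-\frac1\lambda,\qquad
\beta_w=\frac{\Gamma(w)\Gamma(\gamma)}{\Gamma(w+\gamma)}
\simeq\Gamma(\gamma)\,w^{-\gamma}.
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $0<\lambda\le1$.

(a) Fix $w\ge1$. If $\lambda>1/3$, then $N_w(t)/(t\ln t)\to\beta_w$ in
$L^1$. If $\lambda\le1/3$, this ratio tends to infinity almost surely.

(b) If $\lambda>1/2$, then almost surely
$N(t)\simeq\frac{\lambda}{2\lambda-1}\,t\ln t$, and $N_w(t)/N(t)$
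converges in total variation to the Yule--Simon law
$(\gamma-1)\beta_w$.

(c) If $\lambda=1/2$, then almost surely $N(t)\simeq\frac14t\ln^2t$.
For $0\le x\le1/2$, the fraction of edges with $w>t^x$ tends almost
surely to $(1-2x)^2$.

(d) If $\lambda<1/2$, then almost surely the measure
$t^{-2\mu}\sum_{\rm edges}\delta_{w/t^\lambda}$ converges weakly to a
finite, nonzero, purely atomic measure on $(0,\infty)$. The limits of
two independent realizations are almost surely mutually singular.}

\subsection{Averages and fluctuations}

We use the following elementary rule. If $b>-1$ and
\begin{equation}\label{rec}
x_{t+1}=(1-b/t)\,x_t+[c+o(1)]\ln t,\quad\text{then}\quad
\frac{x_t}{t\ln t}\to\frac{c}{1+b}.
\end{equation}
It follows by iteration, since a term added at a large time $\ell$ is
multiplied by a factor asymptotic to $(\ell/t)^b$.

Copying a node $a$ raises by one the weight of each edge between its
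neighbors, and creates $m_a$ edges of weight $1$. Copying a node $A$
reproduces each of its edges, and creates one more edge of weight
$m_A$. With $S_w(t)\le t$ the number of type II nodes of weight $w$, we
obtain the exact equations
\begin{align}
\E N_w(t+1)={}&\Big(1+\frac{2\mu-\lambda w}{t}\Big)\E N_w(t)
+\frac{\lambda(w-1)}{t}\,\E N_{w-1}(t)\nonumber\\
&+\lambda H_t\,\delta_{w,1}+\frac{\mu}{t}\,\E S_w(t),\label{Nw}\\
\E N(t+1)={}&\Big(1+\frac{2\mu}{t}\Big)\E N(t)+\lambda H_t+\mu .\label{N}
\end{align}

To pass from averages to single realizations we need a bound on sums
over subtrees.

\medskip\noindent{\bf Lemma 2.} {\it
Let $f\ge0$ be a function of colored rooted trees with
$\|f(\T_n)\|_2\le C_0\,n(1+\ln n)^\kappa$ for all $n$, where
$\kappa\in\{0,1\}$. Let $F(t)$ be the sum of $f$ over the subtrees of
all vertices of $\T_t$. Then the standard deviation of $F(t)$ is at
most $12\,C_0\,t(1+\ln t)^\kappa$. If moreover $F(t)$ is nondecreasing
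and $\E F(t)/(t\ln^{\kappa+1}t)\to c$, then
$F(t)/(t\ln^{\kappa+1}t)\to c$ almost surely.}

\medskip\noindent{\it Proof.}
Let $G$ be the sum without the term of the root, with mean $h_t$ and
standard deviation $\sigma_t$. Write $L_t=C_0t(1+\ln t)^\kappa$. By
(F2),
\begin{equation}\label{mean}
h_t=t\sum_{n<t}\frac{\E f(\T_n)}{n(n+1)} .
\end{equation}
For $1\le i<t$ this gives
\[
0\le h_t-h_i-h_{t-i}\le C_0(1+\ln t)^\kappa
\Big[i\ln\frac ti+(t-i)\ln\frac{t}{t-i}\Big]\le L_t .
\]
Split $\T_t$ as in (F2) into $\T'$, rooted at $1$, and $\T''$, rooted
at $2$. Then $G(\T_t)=G(\T')+G(\T'')+f(\T'')$. Center the first two
terms given the sizes, and use their conditional independence. The
triangle inequality gives
\[
\sigma_t\le\Big(\frac{2}{t-1}\sum_{i<t}\sigma_i^2\Big)^{1/2}+2L_t .
\]
We have $\sigma_1=0$, $\frac2{t-1}\sum_{i<t}i^2\le\frac23t^2$ and
$11\sqrt{2/3}+2<11$. So $\sigma_t\le11L_t$ by induction. The root adds
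at most $L_t$.

For the last claim take $t_i=\lceil(1+\epsilon)^i\rceil$. By
Chebyshev's inequality, a fixed deviation of the normalized sum at
$t_i$ has probability $O(i^{-2})$. The Borel--Cantelli lemma gives
convergence along $t_i$. Monotonicity and $\epsilon\to0$ give it along
all $t$. \hfill$\square$

\medskip
The functions $f$ that we need are controlled by $|R_1|$, $|B_1|$ and
$Q=\sum_{r\in R_1}|B_r|$. These increase by one with probabilities
$\lambda|R_1|/t$, $\mu|B_1|/t$ and $(\lambda|R_1|+\mu Q)/t$. Write
$x^{(4)}=x(x+1)(x+2)(x+3)$, whose increment is $4x^{(4)}/x$. In one
step the means of $|R_1|^{(4)}$ and $|B_1|^{(4)}$ are multiplied by
$1+4\lambda/t$ and $1+4\mu/t$. Hence $\||R_1|\|_4\le Ct^\lambda$ and
$\||B_1|\|_4\le Ct^\mu$.

For $y_t=(\E Q^{(4)})^{1/4}$, H\"older's inequality gives
$y_{t+1}^4\le(1+4\mu/t)y_t^4+Ct^{\lambda-1}y_t^3$. Therefore
$y_{t+1}\le(1+\mu/t)y_t+Ct^{\lambda-1}$, and
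$y_t\le Ct^\mu\sum_{\ell\le t}\ell^{\lambda-\mu-1}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{tolls}
\big\||R_1||B_1|\big\|_2\le Ct,\qquad
\big\||B_1|\,Q\big\|_2\le
\begin{cases}Ct,&\lambda>1/2,\\ Ct(1+\ln t),&\lambda=1/2.\end{cases}
\end{equation}

\subsection{Edges of a fixed weight}

For a red child $r$, let $D_r$ be the sum of $|B_c|$ over the $c$ with
$r\in R_c\setminus\{c\}$. By Lemma 1(b), the vertex $r$ accounts for
$|B_r|D_r$ cross edges, all of weight $|R_r|$. Let $V_{w,b}$ be the sum
of $D_r$ over the red children with $|R_r|=w$ and $|B_r|=b$. Then
\begin{equation}\label{lower}
N_w\ge\sum_b b\,V_{w,b}.
\end{equation}

In one step $|R_r|$, $|B_r|$ and $D_r$ increase by one with
probabilities $\lambda|R_r|/t$, $\mu|B_r|/t$ and $\mu D_r/t$. These
events are mutually exclusive, since the blue sets involved are
disjoint. A new red child of $u$ has $D_r=m_{a_u}$. Thus
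\begin{equation}
\begin{split}
\E V_{w,b}(t+1)={}&\Big(1+\frac{\mu-\lambda w-\mu b}{t}\Big)\E V_{w,b}(t)
+\frac{\lambda(w-1)}{t}\,\E V_{w-1,b}(t)\\
&+\frac{\mu(b-1)}{t}\,\E V_{w,b-1}(t)+\lambda H_t\,\delta_{w,1}\delta_{b,1}.
\end{split}
\end{equation}
By (\ref{rec}) and induction on $w+b$, we have
$\E V_{w,b}/(t\ln t)\to v_{w,b}$, where
\[
(\lambda+\lambda w+\mu b)\,v_{w,b}=\lambda(w-1)v_{w-1,b}
+\mu(b-1)v_{w,b-1}+\lambda\,\delta_{w,1}\delta_{b,1}.
\]
This is the equation for the joint law of two independent Yule
processes $Y_\lambda$ and $Y_\mu$, started from $1$ and stopped at rate
$\lambda$. Using (F1) and substituting $y=e^{-\lambda s}$,
\begin{equation}\label{beta}
\sum_b b\,v_{w,b}
=\lambda\int_0^\infty e^{(\mu-2\lambda)s}(1-e^{-\lambda s})^{w-1}ds
=\int_0^1y^{2-1/\lambda}(1-y)^{w-1}dy .
\end{equation}
The integral equals $\beta_w$ for $\lambda>1/3$. It diverges for
$\lambda\le1/3$.

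Next let $\bar V=\sum_{w'\le w,\,b'\le b}V_{w',b'}$. It counts the
links $(a_r,A_j)$ for which $r$ is not an ancestor of $j$ or $j$
itself, $|R_r|\le w$ and $|B_r|\le b$. A link which is not counted will
never be counted later. So $\Omega$ and $\Omega-\bar V$ are both
nondecreasing. Grouping the links by the vertex $c$ of Lemma 1(a), both
are sums over subtrees with $0\le f\le|R_c||B_c|$. Lemma 2 applies to
them with $\kappa=0$, by (\ref{tolls}). Taking differences,
$V_{w,b}/(t\ln t)\to v_{w,b}$ almost surely. Equations (\ref{lower})
and (\ref{beta}) now give, almost surely,
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\frac{N_w(t)}{t\ln t}\ge
\begin{cases}\beta_w,&\lambda>1/3,\\ \infty,&\lambda\le1/3.\end{cases}
\end{equation}

For $\lambda>1/3$ we have $1-2\mu+\lambda w=\lambda(w-1+\gamma)>0$, so
(\ref{rec}) applies to Eq.~(\ref{Nw}). The limit of
$\E N_w/(t\ln t)$ is $1/\gamma$ for $w=1$. For $w\ge2$ it is
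$(w-1)/(w-1+\gamma)$ times the preceding limit. It therefore equals
$\beta_w$. By (\ref{liminf}) and bounded convergence, the negative part
of $N_w/(t\ln t)-\beta_w$ tends to zero in mean. Since the mean of this
difference also tends to zero, part (a) follows.

\subsection{The case $\lambda>1/2$}

Equations (\ref{rec}) and (\ref{N}) give
$\E N(t)/(t\ln t)\to\lambda/(2\lambda-1)$. Group the edges by the last
common ancestor of their ends. By Lemma 1(b), $N(t)$ is a nondecreasing
sum over subtrees with $f(\T_n)\le|B_1|Q$. By (\ref{tolls}) and
Lemma 2, the convergence is almost sure. Summing the integral in
(\ref{beta}) over $w$ gives
\[
\sum_w\beta_w=\frac1{\gamma-1}=\frac{\lambda}{2\lambda-1}.
\]
Thus (\ref{liminf}) says that the lower limit of $N_w/N$ dominates the
probability law $(\gamma-1)\beta_w$. This proves (b).

\subsection{The case $\lambda=1/2$}

For $-1/2\le\alpha\le0$ let $\phi(w)=\Gamma(w+\alpha)/\Gamma(w)$ and
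$M_\alpha(t)=\sum_w\phi(w)N_w(t)$. We have
$w[\phi(w+1)-\phi(w)]=\alpha\phi(w)$, and $\phi$ is bounded uniformly
in $\alpha$. Equation (\ref{Nw}) gives
\[
\E M_\alpha(t+1)=\Big(1+\frac{1+\alpha/2}{t}\Big)\E M_\alpha(t)
+\tfrac12\Gamma(1+\alpha)\ln t+O(1).
\]
Iterating, we find, uniformly in $\alpha$,
\[
\E M_\alpha(t)=\sum_{\ell<t}\Big(\frac t\ell\Big)^{1+\alpha/2}
\big[\tfrac12\Gamma(1+\alpha)\ln\ell+O(1)\big].
\]
Fix $\eta\ge0$ and choose $\alpha=-\eta/\ln t$. Then
$\phi(w)=w^\alpha[1+O(|\alpha|)]$ uniformly in $w\ge1$. With
$x=\ln(t/\ell)/(2\ln t)$, the sum becomes an integral:
\begin{equation}
\frac{1}{t\ln^2t}\,\E\sum_{\rm edges}e^{-\eta\ln w/\ln t}
\to\int_0^{1/2}(1-2x)\,e^{-\eta x}\,dx .
\end{equation}
By the continuity theorem for Laplace transforms,
$\E N(t)\simeq\frac14t\ln^2t$. Moreover the mean number of edges with
$w>t^x$ is $[\frac14(1-2x)^2+o(1)]\,t\ln^2t$. As the limit is
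continuous, this remains true if $x$ is replaced by $x+o(1)$.

Lemma 2 with $\kappa=1$ now gives $N(t)\simeq\frac14t\ln^2t$ almost
surely. The number of inner edges is a nondecreasing sum over subtrees
with $f\le|B_1|^2$. Its mean is $O(t\ln t)$ by Eq.~(\ref{mean}). By
Lemma 2 it is almost surely $o(t\ln^2t)$.

It remains to treat the number $X(t,y)$ of cross edges of weight
greater than $y$. This is a sum over subtrees with $f\le|B_1|Q$, so its
standard deviation is $O(t\ln t)$, uniformly in $y$. With $t_i$ as in
Lemma 2 and $t_i\le t\le t_{i+1}$,
\[
X(t_i,t_{i+1}^x)\le X(t,t^x)\le X(t_{i+1},t_i^x).
\]
By the inequality of Chebyshev and the Borel--Cantelli lemma, the outer
terms almost surely differ from their means by $o(t_i\ln^2t_i)$.
Letting $\epsilon\to0$ proves (c).

\subsection{The case $\lambda<1/2$}

When $A_u$ is duplicated, call the new edge $\{A_{t+1},A'\}$ with
$A'\ne A_u$ a copy of $\{A_u,A'\}$. Every edge which is not a copy
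founds a family, made of itself and its successive copies. A copy has
the same common neighbors as its original at birth, and later
duplications preserve this. So all the members of a family $e$ have the
same weight $w_e(t)$. The size of the family is the product of two
numbers: for each end of the founding edge, that node together with its
later type II descendants.

In continuous time, these two numbers are Yule processes of rate $\mu$.
The weight $w_e$ is a Yule process of rate $\lambda$, and $t$ is one of
rate $1$. By (F1), the size of the family divided by $t^{2\mu}$
converges almost surely to some $\nu_e\in(0,\infty)$. Likewise
$w_e(t)/t^\lambda\to\omega_e\in(0,\infty)$.

Let $N^\tau(t)$ count the edges in families founded after time $\tau$.
For $t\ge\tau$ its conditional mean increment is
$2\mu N^\tau/t+\lambda\Omega/t+\mu$. Put
$\psi_t=\prod_{\ell<t}(1+2\mu/\ell)\simeq t^{2\mu}/\Gamma(1+2\mu)$.
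Then $N^\tau(t)/\psi_t$ is a nonnegative submartingale, with mean at
most
\[
\sum_{\ell\ge\tau}\frac{\lambda H_\ell+\mu}{\psi_{\ell+1}} .
\]
Since $2\mu>1$, this tends to zero as $\tau\to\infty$. By Doob's
inequality, $\sup_tN^\tau(t)/\psi_t\to0$ in probability. The supremum
is monotone in $\tau$, so the convergence is almost sure. Only finitely
many families are founded by time $\tau$. Hence the measure in (d)
converges weakly to $\sum_e\nu_e\delta_{\omega_e}$, which is finite and
nonzero.

Finally, $\omega_e$ has a density. This is a known property of
triangular urns \cite{ja}, and we recall the argument. Condition on the
history up to the time $\tau$ at which the family appears, with weight
$w_0$. By (F1), $\omega_e\zeta^\lambda=\xi$, where $\zeta$ and $\xi$
are Gamma variables of shapes $\tau$ and $w_0$. The variable $\zeta$
depends only on the jump times, and so is independent of $\omega_e$.
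Therefore
\[
\E\,\omega_e^{\,iy}=\frac{\Gamma(w_0+iy)\,\Gamma(\tau)}
{\Gamma(w_0)\,\Gamma(\tau+i\lambda y)} .
\]
By Stirling's formula this is integrable in $y$, because $\lambda<1$.
Thus $\ln\omega_e$ has a density, and a given point is almost surely
not an atom of the limit. Applying this to the countably many atoms of
an independent realization proves (d).

\section{Conclusion}\label{s5}

We have found the four distributions of the bipartite duplication model
throughout $0<\lambda<1$. The observation of Ref.~\cite{r} that the
exponents do not exceed $2$ is now a theorem, but the four exponents
are in general different. The three distributions attached to the nodes
have power law tails however small $\lambda$ is, so there is no
exponential phase at positive $\lambda$. The edges behave differently.
Their weights have a stationary distribution only for $\lambda>1/2$.
For $1/3<\lambda\le1/2$ the power law survives among the edges of fixed
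weight, which form a vanishing fraction of all edges. Below
$\lambda=1/2$ the rescaled weights of typical edges depend on the early
history of the network and do not self-average.

Two of our statements might be sharpened. For the weighted degree we
have obtained the cumulative tail and not the individual probabilities.
For $1/3<\lambda\le1/2$ the convergence in Theorem 2(a) is proved in
mean and not almost surely. We have not treated mutations or the
limited lifetimes simulated in Ref.~\cite{r}. Both remove links from
the sets $R_c\times B_c$, so Lemma 1 would have to be modified.

\end{document}
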